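# How many reversible cellular automata are there?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Among the $q^{q^k}$ local rules with $q$ states and $k$ consecutive inputs, we show that the number defining a reversible cellular automaton is $q^{E}$ with $c\,q^k/k\le E\le C\lceil\log_q k\rceil\,q^k/k$, for absolute constants $c,C>0$. We deduce this from a sharp result on finite rings. For $C\lceil\log_qk\rceil\le t\le k/4$, the number of rules inducing a permutation on $k+t$ cells is $q^{\Theta(tq^k/k)}$. We also prove that no binary reversible rule has algebraic degree two.

## 1. Introduction

Let $A$ be an alphabet of size $q\ge2$. A rule $f:A^k\to A$ induces the map
$$F(x)_i=f(x_i,\dots,x_{i+k-1})$$
on $A^{\mathbb Z}$ and on each ring $A^{\mathbb Z/n}$. The rule is *reversible* if $F$ is bijective on $A^{\mathbb Z}$. It is a *$(k,n)$-lifting* if $F$ is bijective on $A^{\mathbb Z/n}$. For $q=2$, the liftings give the bijective rotation-symmetric S-boxes defined by a local rule, such as the map $\chi$ of Keccak.

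Let $R_q(k)$ count the reversible rules and $L_q(k,n)$ the $(k,n)$-liftings. Omland and Stănică [OS, Question 5.1(1),(3)] ask for these two numbers, or for bounds on them, when $q=2$.

### Previous results

Sears [S] proved that the proportion of reversible rules tends to zero. Boyle, Lind and Rudolph [BLR] showed that $R_q(k)$ grows doubly exponentially and introduced the rate $\limsup k^{-1}\log\log R_q(k)$. Kim and Roush [KR] proved that this rate is $\log q$. The set of all rules has the same rate, so it does not measure how restrictive reversibility is.

The exact formula for $L_q(k,k)$, the order of the centralizer of the cyclic shift (see [OS]), bounds $R_q(k)$ only by $q^{(1-o(1))q^k}$. I know of no earlier upper bound of the form $q^{(1-c)q^k}$ with $c>0$. For binary rules, Omland and Stănică tabulate liftings for $k\le5$, and Haugland and Omland [HO] classify the reversible rules for $k\le6$.

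### New results

**Theorem A.** There is an absolute constant $C$ such that, for all $q\ge2$ and $k\ge100$,
$$\frac1{384}\cdot\frac{q^k}{k}\ \le\ \log_qR_q(k)\ \le\ C\,\lceil\log_qk\rceil\,\frac{q^k}{k}.$$

Thus $\log_2R_2(k)=2^k/k^{1+o(1)}$. In any range $q\ge k^\varepsilon$ with $\varepsilon>0$ fixed, the order of magnitude of $\log_qR_q(k)$ is exactly $q^k/k$. By contrast, the permutive rules alone give at least $q^{q^k/2}$ surjective automata.

**Theorem B.** For all $q\ge2$, $k\ge100$ and $320\lceil\log_qk\rceil\le t\le k/4$,
$$\frac1{768}\cdot\frac{t\,q^k}{k}\ \le\ \log_qL_q(k,k+t)\ \le\ 5000\,\frac{t\,q^k}{k}.$$
The lower bound holds for all $1\le t\le k/4$. The upper bound holds for all $t\ge320\lceil\log_qk\rceil$.

So the number of liftings is far from monotone in $n$. For fixed $q$, the quantity $q^{-k}\log_qL_q(k,n)$ is $1-o(1)$ at $n=k$. It falls to order $(\log k)/k$ after $O(\log k)$ more cells, and then rises linearly to a positive constant.

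A reversible rule is injective on periodic points, so it is a $(k,n)$-lifting for every $n$. The upper bound in Theorem A therefore follows from Theorem B with $t=320\lceil\log_qk\rceil$.

The upper bounds are the main contribution. The lower bounds use the classical method of markers and conserved landscapes [H, BLR, TM]. For fixed $q$, a factor $\log k$ remains between the two sides of Theorem A, and I do not close this gap. The constants are not optimized.

Haugland and Omland [HO] also ask whether a binary reversible rule can have degree two, and they exclude this for $k\le7$. Fu [F] gives finite-ring obstructions for $k=5$. A short independent argument settles the question.

**Theorem C.** No binary rule of algebraic degree two is reversible.

### Plan of the upper bound

We reveal $f$ on a sparse random set $K$ of words. Suppose that an output $F(x)_i$ is still undetermined. We show that there is then almost always a point $x'$, taken from a short list that depends only on $x$ and $f|_K$, such that $F(x')$ differs from $F(x)$ only near $i$ (Section 3).

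Hence a point has either few undetermined outputs or many such neighbours. In both cases $F$ can be described on suitable groups of points with $O(t)$ letters per point (Section 4). An entropy argument turns these local descriptions into a count (Section 5).

Throughout, $\log$ is the natural logarithm. In $\mathbb Z/n$, intervals and distances are cyclic. We write $w_i(x)=x_i\cdots x_{i+k-1}$ for the *window* of $x$ at $i$.

## 2. The lower bounds

Write $A=A_0\sqcup A_1$ with $|A_0|=\lfloor q/2\rfloor$, and put $\theta=|A_0|/q\in[1/3,1/2]$. Let $\lambda$ be least with $\theta^\lambda\le1/(2k)$. Then $\theta^\lambda>1/(6k)$. Since $k\ge100$, we have $\lambda\ge2$ and $8\lambda+12\le k$. A *marker* is an interval of $\lambda$ positions all carrying letters of $A_0$.

For $p\ge1$ and $p+2\le h\le k-\lambda$, let $T(p,h)$ be the set of words $u_0\cdots u_{k-1}$ such that $u_{p-1},u_{p+1}\in A_1$ and $u$ has exactly one marker, which starts at $h$. Membership does not depend on $u_p$. We claim that
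$$|T(p,h)|\ge q^k/(192k).\tag{1}$$
Indeed, require a marker at $h$, and require letters of $A_1$ at $p-1$, $p+1$, $h-1$ and, if it exists, $h+\lambda$. This event has probability at least $\theta^\lambda/16$. Given it, another marker appears with probability at most $k\theta^\lambda\le1/2$.

Fix $p$ and let $T$ be a union of some of the disjoint sets $T(p,h)$. Put $f(u)=u_p$ for $u\notin T$. For $u\in T$ put $f(u)=\pi(u_p)$, where the permutation $\pi$ of $A$ depends arbitrarily on the other $k-1$ letters of $u$. This gives
$$(q!)^{|T|/q}\ge q^{|T|/2}\tag{2}$$
different rules.

Call a position $c$ *active* in $x$ if $w_{c-p}(x)\in T$. For distinct active positions, write $c\to c'$ if $c'$ lies in the window $[c-p,c-p+k-1]$ of $c$.

Suppose that $\to$ is acyclic for every $x$ on a ring. Then active positions are never adjacent, since adjacent ones would form a 2-cycle. Each active position thus lies between two inactive letters of $A_1$. Changing the letters at active positions neither creates nor destroys a marker, so active positions stay active. Reversing the change shows that no new ones appear. On each set of configurations related by such changes, the shifted map $x\mapsto(f(w_{c-p}(x)))_c$ is triangular and permutes each active letter. Hence $F$ is bijective. The same argument works on $\mathbb Z$ if there are no arrows at all.

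**Reversible rules.** Take $p=k-\lambda-2$ and $T=T(p,p+2)$. If $c$ and $c'\in[c-p,c-1]$ are both active, then the window of $c$ contains markers at both $c+2$ and $c'+2$, which is impossible. The case $c'\in[c+1,c+\lambda+1]$ reduces to this one by exchanging $c$ and $c'$, since $p\ge\lambda+1$. So there are no arrows. Now (1) and (2) give the lower bound in Theorem A.

**Liftings.** Let $n=k+t$ with $1\le t\le k/4$, and put $H=\lceil t/2\rceil$. Take $p=1$ and $T=\bigcup_{e=1}^HT(1,2e+1)$. Extend $x$ periodically to $\mathbb Z$. The marker in the window of an active position $c$ starts at some $\mu(c)\in\{c+2,c+4,\dots,c+2H\}$.

Let $c'\in[c-1,c+k-2]$ be another active position. Suppose that $\mu(c')\ne\mu(c)$. Then the marker of $c'$ extends beyond the window of $c$, so $c'\ge c+k-\lambda-2H$. Since
$$k\ge3t+2\lambda+3\ge4H+t+2\lambda+1,$$
the window of $c'$ contains the marker at $\mu(c)+n$. Thus $\mu(c')=\mu(c)+n$. This gives $c'\ge c+2+n-2H>c+k-2$, a contradiction.

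So $\mu(c')=\mu(c)$, and parity gives $c'>c$. The offset $\mu(c)-c$ therefore decreases along arrows, and $\to$ is acyclic. Now (1) and (2) give the lower bound in Theorem B.

## 3. Revealing a rule on a sparse set

Sections 3–5 prove the upper bound in Theorem B. That bound is trivial for $t>k/100$, so assume
$$320\lceil\log_qk\rceil\le t\le k/100.$$
In particular, $k\ge32000$. Put
$$n=k+t,\qquad X=A^{\mathbb Z/n},\qquad r=\lfloor t/40\rfloor,\qquad Q=q^r,\qquad s=4r.$$
Then $Q\ge k^8\ge n^7$ and $s\le t/10$. Let $\mathcal F$ be the set of $(k,n)$-liftings. We write $F,G$ for the permutations of $X$ induced by $f,g\in\mathcal F$.

The window at $j$ omits the *gap* $\Delta_j=[j-t,j-1]$. A *line* is a set of the form $\{x:w_j(x)=w\}$. Write $x\approx y$, and say that $y$ is one *move* from $x$, if $x$ and $y$ agree outside some interval of length $t$. Two points of a line are one move apart. At most
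$$M:=nq^t\le q^{2t}$$
points are one move from a given point.

Given $K\subseteq A^k$ and $f\in\mathcal F$, we use the following terms.

- A point $x$ is *covered* if all its windows lie in $K$. It is *nearly covered* if the positions $j$ with $w_j(x)\notin K$ lie in an interval of length $2t$.
- A word $u$ is *undetermined* if some $g\in\mathcal F$ agrees with $f$ on $K$ but not at $u$.
- A point $x'$ is a *partner of $x$ at $i$* if $F(x')$ and $F(x)$ differ at $i$ and agree outside $[i-s,i+s]$. The partner is *certified* if there are nearly covered points $a,b$ with
$$x\approx a,\qquad F(a)\approx F(b),\qquad b\approx x'.$$
- A point is *aperiodic* if its $n$ cyclic subwords of length $t$ are distinct.
- A point $x$ is *good* if $x$ and $F(x)$ are aperiodic and $x$ has a certified partner at every $i$ for which $w_i(x)$ is undetermined. Otherwise it is *bad*.

**Proposition 1.** There is a set $K$ with $|K|\le q^k/k$ such that, for at least half of the rules $f\in\mathcal F$, at most $n^{-5}|X|$ points are bad.

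We choose $K$ at random. Let $m=\lceil k/4\rceil$, and *mark* each word of $A^m$ independently with probability $1/Q$. Let $K$ be the set of words of length $k$ that contain a marked subword. An *arc* is an interval of length $m$ in $\mathbb Z/n$. It is marked in $x$ if $x$ carries a marked word on it.

We will use the following fact.

$(*)$ *Take a list of $N$ sets, each consisting of at most $b$ words of length $m$, such that each word lies in at most $d$ of the sets. The probability that no set is entirely marked is at most $\exp(-N/(bdQ^b))$.*

Indeed, a greedy choice gives at least $N/(bd)$ disjoint sets, and these are marked independently.

**Lemma 2.** If $S\subseteq X$ is not contained in a union of $Q^{13}$ lines, then $S$ contains a covered point with probability at least $1-e^{-Q}$.

*Proof.* For an arc $\alpha$, let $J(\alpha)$ be the set of $j$ whose window does not contain $\alpha$. It is an interval of length $m+t-1<n/3$. Call two arcs *separated* if these intervals are disjoint. A point with two separated marked arcs is covered.

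Consider all sets of words $\{x|_\alpha,x|_\beta\}$ with $x\in S$ and $\alpha,\beta$ separated. If $Q^3$ of them are pairwise disjoint, the failure probability is at most $(1-Q^{-2})^{Q^3}\le e^{-Q}$.

Otherwise the union $E$ of a maximal disjoint collection has fewer than $2Q^3$ elements and meets every such set. Fix $x\in S$. The intervals $J(\alpha)$ with $x|_\alpha\notin E$ intersect pairwise. They are shorter than $n/3$, so they do not cover the ring. By Helly's property for intervals on a line, they have a common point $j$. (If there are no such intervals, take any $j$.)

Every arc inside the window at $j$ then carries a word of $E$. Four arcs cover that window, so $w_j(x)$ lies in a fixed set of at most $|E|^4$ words. Hence $S$ lies in at most $16nQ^{12}\le Q^{13}$ lines, a contradiction. ∎

Let $\alpha_j^-$ be the arc having $\Delta_j$ as its final segment, and $\alpha_j^+$ the arc having $\Delta_j$ as its initial segment.

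**Lemma 3.** If both arcs $\alpha_j^\pm$ are marked in $x$, then $x$ is nearly covered.

*Proof.* If $\operatorname{dist}(i,j)\ge t$, then $\Delta_i$ is disjoint from $\Delta_j$. To meet both arcs it would have to contain the complement of their union, which has $n-2m+t>t$ elements. So $w_i(x)\in K$. ∎

**Lemma 4.** Fix $f\in\mathcal F$ and $u\in A^k$. Choose $K$ as above and, independently, a uniform $x$ with $w_0(x)=u$. The probability that $u$ is undetermined and $x$ has no certified partner at $0$ is at most $3/Q$.

*Proof.* Put $I=[-s,s]$. An *extension* of $u$ is a word $z$ on $[-s,k+s-1]$ that equals $u$ on $[0,k-1]$. There are $Q^8$ extensions. The set $[z]$ of points carrying $z$ has $q^{t-2s}\ge Q^{32}$ elements. The windows at positions in $I$ lie inside $z$, so $F(x)|_I$ is constant on $[z]$.

For $v\in A^I$, let $T_vx$ be the point whose image under $F$ equals $v$ on $I$ and $F(x)$ elsewhere. Then $T_v$ is injective on $[z]$. If $v_0\ne f(u)$, then $T_vx$ is a partner of $x$ at $0$.

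Call $z$ *loose* if, for some $v$ with $v_0\ne f(u)$, the set $T_v[z]$ lies in a union of $Q^{13}$ lines. Otherwise call $z$ *rigid*. This distinction does not depend on $K$.

*Case 1: at least $Q^7$ extensions are rigid.* To each rigid extension assign the set consisting of its first and last subwords of length $m$. Each word lies in at most $2Q^4$ of these sets. By $(*)$, except with probability $e^{-Q/4}$, some rigid extension has both end arcs marked. By Lemma 2 and a union bound, except with probability $Q^{17}e^{-Q}$, every set $T_v[z]$ with $z$ rigid and $v_0\ne f(u)$ contains a covered point. The two exceptional probabilities sum to less than $1/Q$.

Suppose that both events occur, and let $z$ be rigid with both end arcs marked. The intervals $J(\alpha)$ of its end arcs are
$$[-s+1,\ m+t-s-1]\quad\text{and}\quad[s-t-m+1,\ s-1].$$
Their intersection lies in $I$. Hence $w_j(y)\in K$ for all $y\in[z]$ and all $j\notin I$.

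Suppose that $g\in\mathcal F$ agrees with $f$ on $K$ and $g(u)\ne f(u)$. Let $v$ be the constant value of $G(y)|_I$ on $[z]$. Then $G(y)=F(T_vy)$ for every $y\in[z]$. Choose $y$ such that $T_vy$ is covered. Then
$$G(y)=F(T_vy)=G(T_vy).$$
But $T_vy\ne y$, which contradicts the injectivity of $G$. So $u$ is not undetermined.

*Case 2: fewer than $Q^7$ extensions are rigid.* The extension carried by $x$ is rigid with probability less than $1/Q$.

For each loose $z$, fix a witnessing $v$. Partition $[z]$ into at most $Q^{13}$ classes, each mapped by $T_v$ into one line. The classes with fewer than $Q^5$ elements make up less than a fraction $1/Q$ of $[z]$.

Let $Y$ be any other class, mapped into a line $\{w_j=w\}$. To each $a\in Y$ assign the two words carried by $a$ on $\alpha_0^\pm$ and the two words carried by $T_va$ on $\alpha_j^\pm$. Each of these four words determines $a$, because its arc contains the relevant gap and $T_v$ is injective. So each word lies in at most four of the assigned sets.

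By $(*)$ and Lemma 3, except with probability $e^{-Q/16}$, there is $a\in Y$ such that $a$ and $b=T_va$ are both nearly covered. These two points certify the partner $T_vx$ for every $x\in Y$. The total failure probability is at most $2/Q+e^{-Q/16}\le3/Q$. ∎

*Proof of Proposition 1.* Fix $f$ and take $x$ uniform in $X$. Then $F(x)$ is also uniform. Two subwords of length $t<n/2$ at distinct positions coincide with probability $q^{-t}$, since the $t$ equalities form a forest. By Lemma 4 and rotation symmetry, $x$ is bad with probability at most
$$3n/Q+n^2q^{-t}\le4n^{-6}.$$
Apply Markov's inequality twice. With probability at least $1-8/n$ over $K$, at least half of the rules have at most $n^{-5}|X|$ bad points. Also $\mathbb E|K|\le kq^k/Q$, so $|K|>q^k/k$ has probability at most $k^2/Q$. Some $K$ therefore has both required properties. ∎

## 4. Grouping the points

Fix $K$ as in Proposition 1. Among the rules satisfying its conclusion, let $\mathcal G$ be a largest family with a common restriction to $K$. Then
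$$\log|\mathcal F|\le\log|\mathcal G|+\frac{q^k}{k}\log q+\log2.\tag{3}$$

Let $U$ be the set of words at which the members of $\mathcal G$ do not all agree. Each word of $U$ is undetermined for every $f\in\mathcal G$. Let $D(x)$ be the largest number of positions $i$, pairwise at distance at least $t$, with $w_i(x)\in U$. All positions with $w_i(x)\in U$ are covered by $D(x)$ intervals of length $2t$. Hence
$$|\{F(x):f\in\mathcal G\}|\le q^{2tD(x)}.\tag{4}$$

Fix a reference rule $f_0\in\mathcal G$. Write $x\sim x'$ if there are points $a\approx x$ and $b\approx x'$ such that $F_0(a)$ and $F_0(b)$ are at most five moves apart. This relation is reflexive and symmetric, and each point is related to at most $M^7$ points. It is the same relation for every member of $\mathcal G$.

For $f\in\mathcal G$, let $H_f$ be the graph on $X$ that joins distinct points $x,x'$ when $x\sim x'$ and $F(x)\approx F(x')$. Let $B_f(x,\rho)$ be its ball of radius $\rho$ about $x$. If $a$ is nearly covered, then $F(a)$ and $F_0(a)$ are at most two moves apart. Therefore **every certified partner of $x$ is a neighbour of $x$ in $H_f$.**

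**Lemma 5.** If every $y\in B_f(x,2)$ is good and satisfies $D(y)\ge d\ge4$, then $|B_f(x,3)|\ge(d-4)^3/6$.

*Proof.* For each such $y$, fix $d$ positions as in the definition of $D(y)$, and fix a certified partner at each of them. Walk three steps from $x$ along these partners, always using a position at distance at least $t$ from those used earlier. Each earlier position excludes at most two choices. So there are at least $(d-4)^3$ walks.

If a walk ends at $x'$, then $F(x')$ differs from $F(x)$ on three nonempty sets. Each has diameter at most $2s$, and their mutual distances are at least $t-2s>2s$. Thus $x'$ determines the three sets. Once they are put in order, they determine the walk, since each contains exactly one of the positions fixed for the current point. Hence at most six walks end at $x'$. ∎

For a nonempty set $P$, put $\sigma(P)=\min(n,\lfloor|P|^{1/3}\rfloor)$.

**Lemma 6.** For each $f\in\mathcal G$, the set $X$ can be partitioned into an exceptional set of size at most $|X|/n$ and sets $P$, called *clusters*, with the following properties.

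1. Every point of $P$ is good.
2. Any two points of $P$ are at distance at most $12$ in $H_f$.
3. Some $y\in P$ satisfies $D(y)\le8\sigma(P)$.

*Proof.* Choose a maximal family of disjoint balls of radius $3$. Assign each point of such a ball to its centre. By maximality, every other point can be assigned to a centre within distance $6$. This partitions $X$ into regions satisfying property 2.

A region without bad points is a cluster. Property 3 is trivial if $\sigma=n$. Otherwise Lemma 5, applied at the centre, gives a point with
$$D(y)\le4+(6|P|)^{1/3}\le4+2(\sigma+1)\le8\sigma.$$

In a region with a bad point and at least $n^3$ good points, take the good points as a cluster. Here $\sigma=n$.

All remaining points are exceptional. There are at most $n^3+1$ of them for each bad point, and hence at most $|X|/n$ in total. ∎

We must also control how often the points of a cluster share windows. Let $W(x)\subseteq A^k$ be the set of windows of $x$. A triple $(x,a,b)\in P^3$ with $a\ne x$ and $b\ne x$ is a *corner* if, for some $i,j$,
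$$w_i(x)\in W(a),\qquad w_j(x)\in W(b),\qquad\operatorname{dist}(i,j)\ge2t.$$

**Lemma 7.** The three points of a corner are distinct, and a cluster $P$ has at most $2|P|^2$ corners.

*Proof.* An aperiodic point cannot agree with a nontrivial rotation of itself outside twelve or fewer intervals of length $t$. Indeed, the complement of those intervals contains an interval of length $t$. Apply this to $F(x)$ and use property 2. Since $F$ commutes with rotations, no two distinct points of $P$ are rotations of each other.

In a corner, some rotations $a'$ of $a$ and $b'$ of $b$ therefore differ from $x$ on nonempty subsets of $\Delta_i$ and $\Delta_j$, respectively. These gaps are disjoint. So $a'\ne b'$, although $a'$ and $b'$ agree outside two intervals of length $t$. By the first observation, $a\ne b$.

Now fix $(a,b)$. At most one rotation $b^*$ of $b$ agrees with $a$ outside two intervals of length $t$, since two such rotations would agree with each other outside four intervals. If $(x,a,b)$ is a corner, the positions at which $a$ and $b^*$ differ split uniquely into two sets, each of diameter less than $t$, at distance greater than $t$. Up to rotation, $x$ is obtained from $a$ by copying $b^*$ on one of these two sets. This leaves at most two choices of $x\in P$. ∎

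## 5. Counting the family $\mathcal G$

The argument resembles the proof of Shearer's entropy inequality [CGFS]. Here the covering sets depend on the rule, so we use a pointwise form of the chain rule. The same device appears in the analysis of specialist predictors in online learning [FSSW].

Fix a linear order on $A^k$. For $f\in\mathcal G$ and $w\in A^k$, consider the members of $\mathcal G$ that agree with $f$ on all words before $w$. Let $p_f(w)$ be the proportion of them that also agree with $f$ at $w$. Put
$$\ell_f(w)=-\log p_f(w)\ge0,\qquad\ell_f(E)=\sum_{w\in E}\ell_f(w).$$
The product of the $p_f(w)$ telescopes, so
$$\ell_f(A^k)=\log|\mathcal G|\qquad\text{for every }f\in\mathcal G.\tag{5}$$

A *pattern* is a map $\pi:E\to A$ with $E\subseteq A^k$. Every pattern satisfies
$$\frac1{|\mathcal G|}\sum_{f\in\mathcal G,\ f|_E=\pi}e^{\ell_f(E)}=\sum_{f\in\mathcal G,\ f|_E=\pi}\ \prod_{w\notin E}p_f(w)\le1.\tag{6}$$
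To see the inequality, build a function one word at a time. On $E$, copy $\pi$. Elsewhere, sample from the distribution in $\mathcal G$ conditioned on the earlier values, stopping if no member matches them. The product in (6) is the probability of producing $f$.

### Small families of patterns

For $x\in X$, let $\Pi_0(x)$ consist of all patterns with domain $\{w_j(x):j\in J\}$, where $J$ is an interval of length $4t$. Then $|\Pi_0(x)|\le nq^{4t}$.

For $1\le\sigma\le n$, let $\Pi_\sigma(x)$ consist of all restrictions
$$g|_{W(x_1)\cup\dots\cup W(x_\sigma)}$$
such that $g\in\mathcal G$, the points $x_1,\dots,x_\sigma$ lie in $B_g(x,12)$, and that ball contains a point $y$ with $D(y)\le8\sigma$.

Such a pattern is determined by the points $x_1,\dots,x_\sigma$ and their images under $G$. We count these as follows.

- The points $y,x_1,\dots,x_\sigma$ are each within twelve $\sim$-steps of $x$, which gives at most $M^{84(\sigma+1)}$ choices.
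- By (4), there are at most $q^{16\sigma t}$ choices for $G(y)$.
- Each $G(x_a)$ is within $24$ moves of $G(y)$, which gives at most $M^{24\sigma}$ choices.

Since $M\le q^{2t}$, we obtain $|\Pi_\sigma(x)|\le q^{400\sigma t}$. Put $\tau=400\,t\log q$ and $\sigma^+=\max(\sigma,1)$. Then $|\Pi_\sigma(x)|\le e^{\sigma^+\tau}$ for $0\le\sigma\le n$.

### Choosing one rule

Define
$$Z_f(x)=1+\sum_{\sigma=0}^ne^{-\sigma^+\tau}\sum_{\pi\in\Pi_\sigma(x),\ \pi\subseteq f}e^{\ell_f(\operatorname{dom}\pi)}.$$
By (6), the average of $Z_f(x)$ over $f\in\mathcal G$ is at most $n+2$. So we can fix $f\in\mathcal G$ with $\mathbb E_xZ_f(x)\le n+2$, where $x$ is uniform in $X$.

Write $\ell=\ell_f$ and $V(x)=\log Z_f(x)\ge0$. Jensen's inequality gives $\mathbb E_xV(x)\le\log(n+2)\le\tau$. By the definition of $Z_f$,
$$\ell(E)\le\sigma^+\tau+V(x)\qquad\text{whenever }f|_E\in\Pi_\sigma(x).\tag{7}$$

Put $\Lambda(x)=\sum_{j\in\mathbb Z/n}\ell(w_j(x))$. Each window of a uniform point is uniform, so (5) gives
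$$\mathbb E_x\Lambda(x)=n\,q^{-k}\log|\mathcal G|.\tag{8}$$
We bound this mean using the partition of Lemma 6 for $f$.

### Exceptional points

By (7) with $\sigma=0$, every $x$ satisfies $\Lambda(x)\le n(\tau+V(x))$. Also $V(x)\le2\log n+Z_f(x)/n^2$. The exceptional set has density at most $1/n$. Its contribution to $\mathbb E_x\Lambda(x)$ is therefore at most
$$\tau+2\log n+\frac{n+2}{n}\le2\tau.$$

### Clusters

Let $P$ be a cluster and put $\sigma=\sigma(P)$. Let $\bar\Lambda$ and $\bar V$ be the averages of $\Lambda$ and $V$ over $P$. Choose $x_1,\dots,x_\sigma$ independently and uniformly from $P$, and put $E=\bigcup_aW(x_a)$.

By Lemma 6, we have $f|_E\in\Pi_\sigma(x)$ for every $x\in P$. Averaging (7) over $x\in P$ shows that, for every outcome of the sampling,
$$\ell(E)\le\sigma\tau+\bar V.$$

Call an index $a$ *crowded* if $x_a=x_b$ for some $b\ne a$, or if $(x_a,x_b,x_c)$ is a corner for some $b,c$. Let $N$ be the number of crowded indices. By Lemma 7,
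$$\mathbb EN\le\frac{\sigma^2+2\sigma^3}{|P|}\le3.$$

A good point has distinct windows, so $\Lambda(x_a)=\ell(W(x_a))$. For crowded $a$ we bound this by $\ell(E)$.

Suppose that $a$ is not crowded. The windows that $x_a$ shares with other sampled points occur at positions pairwise less than $2t$ apart. These positions lie in an interval of length $4t$, so by (7) the shared windows contribute at most $\tau+V(x_a)$. The unshared windows of all sampled points together contribute at most $\ell(E)$. Hence
$$\sum_a\Lambda(x_a)\le(1+N)(\sigma\tau+\bar V)+\sum_a\bigl(\tau+V(x_a)\bigr).$$
Taking expectations and dividing by $\sigma$ gives $\bar\Lambda\le5\tau+5\bar V$.

### Conclusion

Adding the contributions of the clusters and the exceptional set, we get
$$\mathbb E_x\Lambda(x)\le5\tau+5\,\mathbb E_xV(x)+2\tau\le12\tau.$$
By (8), $\log_q|\mathcal G|\le4800\,tq^k/k$. By (3), $\log_q|\mathcal F|\le5000\,tq^k/k$. This completes the proofs of Theorems B and A. ∎

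## 6. No quadratic rule is reversible

We prove Theorem C over any finite field $\mathbb F$. Let $f:\mathbb F^k\to\mathbb F$ be a quadratic polynomial whose polar form
$$f(u+v)-f(u)-f(v)+f(0)=\sum_{j=0}^{k-1}\beta_j(u)\,v_j$$
is nonzero. The $\beta_j$ are linear forms. Over $\mathbb F_2$, this hypothesis says exactly that $f$ has algebraic degree two.

We use one observation twice. Fix $j$, and consider a system of affine equations indexed by $i\in\mathbb Z$. Suppose that the $i$-th equation involves finitely many unknowns, and that the highest one with nonzero coefficient has index $i+j$. Then the system has a solution in $\mathbb F^{\mathbb Z}$. Indeed, the equations with $i\ge-N$ can be solved one after another, and compactness gives a solution of all of them.

Let $j$ be the largest index with $\beta_j\ne0$. By the observation, there is $a\in\mathbb F^{\mathbb Z}$ with $\beta_j(w_i(a))=1$ for every $i$. In particular, $a\ne0$. The $i$-th coordinate of the equation $F(x+a)=F(x)$ now reads
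$$x_{i+j}+\sum_{h<j}\beta_h(w_i(a))\,x_{i+h}=f(0)-f(w_i(a)).$$
By the observation again, this system has a solution $x$. So $F$ is not injective. ∎

Patt's rule $x_2+x_1(1+x_3)x_4$ is reversible (see [HO]). The least degree of a nonaffine binary reversible rule is therefore exactly three.
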